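# The zero-error capacity region of the binary multiplying channel, via a tilted outer bound for two-way channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a single-letter outer bound on the non-adaptive zero-error capacity region of any discrete memoryless two-way channel. It is never weaker than the outer bound of Gu and Shayevitz, and it gives the exact sum capacity of an infinite family of channels, including multiplication over every finite field. Combining the method with a new entropy inequality, we determine the entire non-adaptive zero-error capacity region of the binary multiplying channel. Equivalently, we find the sharp exponential bound on $|\mathcal A|^\lambda|\mathcal B|$ for cancellative pairs, for every $\lambda>0$. The case $\lambda=1$ is the recent theorem of Fang and Huang.

## 1. Introduction

### 1.1 Setting

Logarithms are to base 2, and $h$ is the binary entropy function.

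Alice and Bob have finite input alphabets $X$ and $Y$. For $y\in Y$, the confusion graph $G_y$ on $X$ joins two symbols that can produce the same output for Bob when he sends $y$. The graphs $G'_x$ on $Y$ are defined symmetrically.

A *code* is a pair of nonempty sets $\mathcal A\subseteq X^n$, $\mathcal B\subseteq Y^n$ with the following property. For every $b\in\mathcal B$ and all distinct $a,a'\in\mathcal A$, there is an $i$ such that $a_i,a'_i$ are distinct and nonadjacent in $G_{b_i}$; and the same holds with the users exchanged.

The non-adaptive zero-error capacity region $\mathcal C$ is the closure of the set of nonnegative pairs $(R_1,R_2)$ for which some code has $|\mathcal A|\ge2^{nR_1}$ and $|\mathcal B|\ge2^{nR_2}$. It is compact, closed downwards, and convex by concatenation. It is therefore determined by
$$C(\lambda)=\max_{\mathcal C}\,(\lambda R_1+R_2),\qquad\lambda>0 .$$

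A symbol is *detecting* if its graph has no edges, and *blind* if its graph is complete. In the *binary multiplying channel* (BMC), both users send a bit and observe the product, so 0 is blind and 1 is detecting. Identify each word with its set of blind coordinates. A BMC code is then a *cancellative pair* of families of subsets of $[n]$: the map $a\mapsto a\cup b$ is injective on $\mathcal A$ for each $b\in\mathcal B$, and $b\mapsto a\cup b$ is injective on $\mathcal B$ for each $a\in\mathcal A$.

### 1.2 Previous results

**General channels.** Call nonempty sets $K\subseteq X$, $K'\subseteq Y$ a *dual clique pair* if $K$ is a clique of $G_y$ for all $y\in K'$, and $K'$ is a clique of $G'_x$ for all $x\in K$. For distributions $p$ on $X$ and $q$ on $Y$, put
$$l(p,q)=\max_{K,K'}\,p(K)^\lambda q(K'),\qquad \epsilon_Q(p,q)=\lambda I(X_1;Y_2|X_2)+I(X_2;Y_1|X_1).$$
Here $Q$ is any channel with the given confusion graphs, $X_1\sim p$ and $X_2\sim q$ are independent inputs, and $Y_1,Y_2$ are Alice's and Bob's outputs. The main theorem of Gu and Shayevitz [5, Theorem 2], with its weights rescaled, is
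$$C(\lambda)\le\theta_{\rm GS}:=\inf_Q\,\max_{p,q}\,\min\{\epsilon_Q(p,q),\,-\log l(p,q)\}.\tag{1}$$
They also asked for an extension of Lovász's method to two-way channels.

**The BMC.** Tolhuizen [10] showed that the pairs
$$\big(h(\alpha)-\beta,\;h(\beta)-\alpha\big),\qquad\alpha,\beta\in[0,1],\tag{2}$$
are achievable whenever they are nonnegative. In particular $2^{C(1)}\ge9/4$.

Holzman and Körner [6] proved $2^{C(1)}\le2.3264$, and (1) generalizes their argument. Janzer [7] improved the constant to $2.2682$. In 2026 Fang and Huang [4] proved the sharp bound $|\mathcal A||\mathcal B|\le(9/4)^n$, and Chang [2] gave a second proof. This identifies one nontrivial boundary point of $\mathcal C$, namely $(\log\frac32,\log\frac32)$. To our knowledge, $C(\lambda)$ had not been determined for any $\lambda\ne1$.

### 1.3 New results

Fix a channel and $\lambda>0$. Call a real function $\Psi(p,q)$ a *marginal bound* if, for every code and all random words $A\in\mathcal A$ and $B\in\mathcal B$, not necessarily uniform,
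$$\lambda H(A)+H(B)\le\sum_{i=1}^n\Psi(p_i,q_i),$$
where $p_i,q_i$ are the laws of $A_i,B_i$.

Call a pair of functions $f:X\to[0,\infty)$, $g:Y\to[0,\infty)$ *admissible* for $\Psi$ if
$$\Psi(p,q)+\lambda\,\mathbb E_p\log f+\mathbb E_q\log g\le0\tag{3}$$
for all $p,q$ supported where $f,g$, respectively, are positive. The *value* of $(f,g)$ at an arbitrary $(p,q)$ is $(\mathbb E_pf)^\lambda\,\mathbb E_qg$. Let $L_\Psi(p,q)$ be the supremum of the values of admissible pairs, and put
$$\theta(\Psi)=\sup_{p,q}\,\min\{\Psi(p,q),\,-\log L_\Psi(p,q)\}.$$

We use Marton's version [9] of the Lovász number [8] (see also [3]):
$$\vartheta(G,p)=\inf\sum_xp(x)\log\frac1{\langle c,u_x\rangle^2}.$$
The infimum is over real unit vectors $c$ and $(u_x)$ with $u_x\perp u_{x'}$ whenever $x,x'$ are distinct and nonadjacent. Define
$$\Psi_\vartheta(p,q)=\lambda\sum_yq(y)\,\vartheta(G_y,p)+\sum_xp(x)\,\vartheta(G'_x,q).$$

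**Theorem 1 (general outer bound).** For every channel and every $\lambda>0$:

(a) If $\Psi$ is a marginal bound, every code satisfies $|\mathcal A|^\lambda|\mathcal B|\le2^{n\theta(\Psi)}$.

(b) $\Psi_\vartheta$ is a marginal bound, $\Psi_\vartheta\le\epsilon_Q$ for every $Q$, and $L_{\Psi_\vartheta}\ge l$. Hence
$$C(\lambda)\le\theta(\Psi_\vartheta)\le\theta_{\rm GS}.$$

Thus both terms of the minimum in (1) are improved. The new bound is exact for the following channels.

**Theorem 2 (exact sum capacities).** Suppose each user's alphabet consists of $\tau\ge1$ detecting and $\sigma\ge1$ blind symbols. Then, for $\lambda=1$,
$$C(1)=\theta(\Psi_\vartheta)=\log\max\Big\{\Big(\tau+\frac{\sigma}{\sigma+\tau}\Big)^2,\ \tau^2+\sigma\Big\}.$$
In particular, the channel in which both users observe the product of their inputs in $\mathbb F_m$ has sum capacity $2\log(m-1+1/m)$. For every such field, this is strictly less than $\theta_{\rm GS}$.

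Our main application uses Theorem 1(a) with a different marginal bound.

**Theorem 3 (the capacity region of the BMC).** Put
$$M_0(\lambda)=(1+2^{-1/\lambda})^\lambda(1+2^{-\lambda}),\qquad M(\lambda)=\max\{2,\,2^\lambda,\,M_0(\lambda)\}.$$
For every $n$ and every $\lambda>0$, each cancellative pair on $[n]$ satisfies
$$|\mathcal A|^\lambda|\mathcal B|\le M(\lambda)^n.\tag{4}$$
Moreover $C(\lambda)=\log M(\lambda)$. The region $\mathcal C$ is the convex hull of $(0,0)$, $(1,0)$, $(0,1)$ and the nonnegative pairs (2).

The boundary can be described explicitly. Let $\lambda_*\approx1.480$ be the unique solution of $M_0(\lambda)=2^\lambda$. The upper boundary of $\mathcal C$ consists of:

- the segment from $(1,0)$ to approximately $(0.698,0.448)$, on the line $R_2=\lambda_*(1-R_1)$;
- the arc of points (2) with $\alpha=1/(1+2^{1/\lambda})$ and $\beta=1/(1+2^\lambda)$, for $1/\lambda_*\le\lambda\le\lambda_*$;
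- the mirror image of the first segment.

The codes in Theorems 2 and 3 come from Tolhuizen's construction. The converses are new, apart from the Fang–Huang case, for which Sections 2 and 3 give a short new proof.

## 2. Proof of Theorem 1

The arguments in [5, 6] condition a code on a dual clique pair in one coordinate. We replace this conditioning by tilting with arbitrary admissible weights.

**Part (a).** Fix $\theta'>\theta(\Psi)$. For a set $D\subseteq[n]$ and admissible pairs $(f_i,g_i)_{i\in D}$, put
$$Z_1=\sum_{a\in\mathcal A}\prod_{i\in D}f_i(a_i),\qquad Z_2=\sum_{b\in\mathcal B}\prod_{i\in D}g_i(b_i).$$
Choose $D$ and the pairs so that $|D|$ is as large as possible subject to
$$Z_1^\lambda Z_2\ge|\mathcal A|^\lambda|\mathcal B|\,2^{-\theta'|D|}.\tag{5}$$
This is possible because $D=\varnothing$ satisfies (5). Define random words $A\in\mathcal A$, $B\in\mathcal B$ by
$$\Pr(A=a)=\frac1{Z_1}\prod_{i\in D}f_i(a_i),\qquad\Pr(B=b)=\frac1{Z_2}\prod_{i\in D}g_i(b_i),$$
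and let $p_i,q_i$ be their marginals.

Let $i\notin D$. Adding $i$ to $D$ with an admissible pair $(f,g)$ multiplies $Z_1^\lambda Z_2$ by $(\mathbb E_{p_i}f)^\lambda\mathbb E_{q_i}g$. By maximality, $L_\Psi(p_i,q_i)\le2^{-\theta'}$. Since $\theta'>\theta(\Psi)$, the definition of $\theta(\Psi)$ forces $\Psi(p_i,q_i)<\theta'$.

Use this for $i\notin D$ and use (3) for $i\in D$. Since $\Psi$ is a marginal bound,
$$\log(Z_1^\lambda Z_2)=\lambda H(A)+H(B)+\sum_{i\in D}\big(\lambda\mathbb E_{p_i}\log f_i+\mathbb E_{q_i}\log g_i\big)\le(n-|D|)\theta'.$$
With (5), this gives $|\mathcal A|^\lambda|\mathcal B|\le2^{n\theta'}$. Let $\theta'\downarrow\theta(\Psi)$.

**Part (b).** We first apply Lovász's tensor argument. Fix $b\in\mathcal B$, and for each $i$ choose vectors $c_i,(u_{i,x})$ as in the definition of $\vartheta(G_{b_i},p_i)$. The vectors $\bigotimes_iu_{i,a_i}$, for $a\in\mathcal A$, are orthonormal. Bessel's inequality gives
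$$\sum_{a\in\mathcal A}\prod_i\langle c_i,u_{i,a_i}\rangle^2\le1.$$
Recall Gibbs' inequality: $H(A)\le-\mathbb E\log w(A)$ whenever $w\ge0$ has total mass at most 1. Applying it and optimizing the vectors, we get $H(A)\le\sum_i\vartheta(G_{b_i},p_i)$. Average over $b$ with the law of $B$, and argue symmetrically for $H(B)$. This shows that $\Psi_\vartheta$ is a marginal bound.

Next let $W$ be a one-way channel with confusion graph $G$, input law $p$ and output law $r$. Take $u_x=\sqrt{W(\cdot|x)}$ and $c=\sqrt r$. Jensen's inequality gives
$$-2\log\langle c,u_x\rangle\le D\big(W(\cdot|x)\,\|\,r\big).$$
Averaging over $x$ shows that $\vartheta(G,p)$ is at most the mutual information across $W$. Hence $\Psi_\vartheta\le\epsilon_Q$.

Finally, $\vartheta(G,p)=0$ if $p$ is supported on a clique. To see this, take $u_x=c$ on the clique, and take the other vectors orthonormal and orthogonal to $c$. So $(\mathbf 1_K,\mathbf 1_{K'})$ is admissible for every dual clique pair, and $L_{\Psi_\vartheta}\ge l$. ∎

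## 3. Proof of Theorem 2

### 3.1 The construction

The next lemma is Tolhuizen's construction [10], which was extended to prime-power alphabets in [5]. We include a proof for all alphabet sizes.

**Lemma 4.** Suppose every symbol is blind or detecting. Let $p$ and $q$ give the blind symbols total probabilities $\alpha$ and $\beta$. There are codes with
$$\tfrac1n\log|\mathcal A|\ge H(p)-\beta\log|X|-o(1),\qquad\tfrac1n\log|\mathcal B|\ge H(q)-\alpha\log|Y|-o(1).$$

*Proof.* We use only words of fixed types tending to $p$ and $q$. Each such word of Bob has $k=\beta n+o(n)$ blind coordinates.

Identify $X$ with a product of prime fields. Choose an independent uniformly random $k\times n$ matrix over each factor. This gives a random additive homomorphism $\varphi:X^n\to X^k$. Call a word $b$ *good* if $\varphi$ is injective on the vectors supported on the blind coordinates of $b$.

A random square matrix over a finite field is invertible with probability at least $\prod_{j\ge1}(1-2^{-j})>1/4$. So we can fix $\varphi$ such that the fraction of Bob's words that are good is at least a positive constant independent of $n$. Choose $\varphi'$ on $Y^n$, and define Alice's good words, symmetrically.

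Let $\mathcal A$ be a largest set of good words of Alice lying in one fibre of $\varphi$. Let $\mathcal B$ be a largest set of good words of Bob lying in one fibre of $\varphi'$. The pigeonhole principle gives the stated sizes. If two words of $\mathcal A$ agree on the detecting coordinates of some $b\in\mathcal B$, they are equal, because $b$ is good. The other direction is symmetric. ∎

Now consider the channel of Theorem 2, and put $m=\sigma+\tau$. Since $\max_p[H(p)-\alpha\log m]=\log(\tau+\sigma/m)$, the sum rate $2\log(\tau+\sigma/m)$ is achievable. If we first restrict Bob to his $\tau$ detecting symbols, Lemma 4 gives the sum rate $\log(\tau+\sigma/\tau)+\log\tau=\log(\tau^2+\sigma)$.

### 3.2 The converse

Let $\lambda=1$. Section 2 shows that
$$\Psi_\vartheta(p,q)\le(1-\beta)H(p)+(1-\alpha)H(q).$$
We use two kinds of admissible pairs.

First let $f=g$ equal $1/\tau$ on detecting symbols and 0 on blind symbols. This pair is admissible, and its value is
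$$V(\alpha,\beta)=(1-\alpha)(1-\beta)/\tau^2.$$

Second, for $s\in[0,1]$ put $d=\sigma s+\tau(1-s)$ and $e=\sigma(1-s)+\tau s$. Define probability vectors $r$ on $X$ and $r'$ on $Y$, and weights $f,g$, as follows.

| | $r$ | $r'$ | $f$ | $g$ |
|---|---|---|---|---|
| each blind symbol | $s/d$ | $(1-s)/e$ | $1$ | $1$ |
| each detecting symbol | $(1-s)/d$ | $s/e$ | $(1-s)/e$ | $s/d$ |

In all four cases,
$$f(x)g(y)=r(x)^{\mathbf 1[y\text{ detecting}]}\;r'(y)^{\mathbf 1[x\text{ detecting}]},$$
where a factor with exponent zero is omitted. Take logarithms and average under $p\times q$. By Gibbs' inequality, $(f,g)$ is admissible. Its value is
$$W_s(\alpha,\beta)=\Big(\alpha+(1-\alpha)\frac{1-s}e\Big)\Big(\beta+(1-\beta)\frac sd\Big).$$
In each variable, $V$ is nonincreasing and $W_s$ is nondecreasing.

Define $(\alpha_s,\beta_s)$ by
$$\frac{\alpha_s}{1-\alpha_s}=\frac{\sigma s}{\tau e},\qquad\frac{\beta_s}{1-\beta_s}=\frac{\sigma(1-s)}{\tau d}.$$
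At this point $W_s=(1-\alpha_s)(1-\beta_s)\cdot\frac d{\tau e}\cdot\frac e{\tau d}=V$. The common value is $1/F(s)$, where
$$F(s)=\frac{(\tau e+\sigma s)\big(\tau d+\sigma(1-s)\big)}{de}.$$
The numerator and the positive denominator have degree at most two and are invariant under $s\mapsto1-s$. Both are therefore affine functions of $s(1-s)$, so $F$ is a monotone function of $s(1-s)$. Hence
$$F(s)\le F_{\max}:=\max\{F(0),F(\tfrac12)\}=\max\{\tau^2+\sigma,\ (\tau+\sigma/m)^2\}.$$

The continuous curve $s\mapsto(\alpha_s,\beta_s)$ joins the two coordinate axes and avoids the origin. So every $(\alpha,\beta)\in[0,1]^2$ equals $\kappa(\alpha_s,\beta_s)$ for some $s$ and some $\kappa\ge0$. If $\kappa\le1$ then $V(\alpha,\beta)\ge1/F(s)$. If $\kappa\ge1$ then $W_s(\alpha,\beta)\ge1/F(s)$.

Thus $L_{\Psi_\vartheta}\ge1/F_{\max}$ everywhere. Theorem 1 gives $C(1)\le\theta(\Psi_\vartheta)\le\log F_{\max}$, which matches Section 3.1.

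### 3.3 Finite fields

For $\mathbb F_m$ we have $\sigma=1$ and $\tau=m-1$. Then $(\tau+1/m)^2-(\tau^2+1)=(1-1/m)^2>0$, so $F_{\max}=(m-1+1/m)^2$.

To compare with (1), let $p=q$ give mass $\alpha=1/(\tau m+1)$ to 0 and be uniform elsewhere. For every $Q$,
$$\epsilon_Q\ge2(1-\alpha)H(p)>2\big(H(p)-\alpha\log m\big)=\log F_{\max}.$$
Also $l=\max\{\alpha,(1-\alpha)^2/\tau^2\}$, and $\alpha<(1-\alpha)^2/\tau^2=1/F_{\max}$. After a small increase in $\alpha$, both $2(1-\alpha)H(p)$ and $-\log l$ exceed $\log F_{\max}$. Hence $\theta_{\rm GS}>C(1)$. ∎

## 4. An entropy inequality for cancellative pairs

From now on the channel is the BMC. We describe a pair of marginals by the probabilities $(\alpha,\beta)$ of the blind symbols. Fix $\lambda\ge1$ and put
$$t=2^{-1/\lambda}\in[\tfrac12,1).$$
Define the affine functions
$$\ell_*(\alpha,\beta)=1+\lambda\log(1+t)-\lambda\beta,$$
$$\ell_z(\alpha,\beta)=\log(2+z^{\lambda-1})-\alpha+(\lambda-1)(1-\beta)\log(1+1/z)\qquad(z\ge1).$$

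**Proposition 5.** Let $(\mathcal A,\mathcal B)$ be a cancellative pair on $[n]$. Let $A\in\mathcal A$ and $B\in\mathcal B$ be random, with $\alpha_i=\Pr(i\in A)$ and $\beta_i=\Pr(i\in B)$. For every partition $[n]=I\sqcup J$ and all $z_i\ge1$,
$$\lambda H(A)+H(B)\le\sum_{i\in I}\ell_{z_i}(\alpha_i,\beta_i)+\sum_{j\in J}\ell_*(\alpha_j,\beta_j).$$

We borrow from Fang and Huang [4] the idea of making the two sets conditionally independent given a randomly enlarged union. They use a single coupling, obtained by Sinkhorn scaling. We use different couplings to bound $H(A)$ and $H(B)$. Each is obtained from the preceding one by resampling, and an extremal choice of the first coupling closes the cycle.

We need a contraction estimate for the enlargement. A related estimate, with other parameters, is used in [2, 4]. The tensorization step is standard; see [1].

**Lemma 6.** Let $V$ be a random subset of a $k$-element set. Form $T$ by adding each element outside $V$ independently with probability $2t-1$. Let $\nu$ be the product law that includes each element with probability $t$. Then
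$$\lambda\,D(P_T\|\nu)\le k-H(V).$$

*Proof.* For $\lambda=1$ we have $T=V$, and equality holds. Assume $\lambda>1$.

First let $k=1$. Write $\Pr(V=\varnothing)=x/2$ with $x\in[0,2]$, and put $\delta=1-t$. Then $\Pr(T=\varnothing)=\delta x$. Let
$$D_\gamma(x)=\gamma x\ln x+(1-\gamma x)\ln\frac{1-\gamma x}{1-\gamma}.$$
We must show that $\Delta=D_{1/2}-\lambda D_\delta$ is nonnegative on $[0,2]$.

We have $\Delta(0)=\ln2+\lambda\ln t=0$ and $\Delta(1)=\Delta'(1)=0$. Two applications of Rolle's theorem give $x_0\in(0,1)$ with $\Delta''(x_0)=0$. Also
$$\Delta''(x)=\frac{1-2\lambda\delta+(\lambda-1)\delta x}{x(2-x)(1-\delta x)},$$
and the numerator is increasing. So $\Delta$ is concave on $[0,x_0]$ and convex on $[x_0,2]$. On $[x_0,2]$ it lies above its tangent at 1, and so is nonnegative. On $[0,x_0]$ it is nonnegative because it is nonnegative at both endpoints.

For general $k$, use indicator vectors. Given $V_{<j}$, the variables $T_{<j}$ and $T_j$ are independent. The chain rule, convexity of relative entropy and the case $k=1$ give
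$$\lambda D(P_T\|\nu)\le\lambda\sum_j\mathbb E\,D\big(P_{T_j|V_{<j}}\,\|\,\mathrm{Ber}(t)\big)\le\sum_j\big(1-H(V_j|V_{<j})\big)=k-H(V).\qquad∎$$

*Proof of Proposition 5.* For a set $E$ write $E_I=E\cap I$ and $E_J=E\cap J$.

The claim depends only on the separate laws of $A$ and $B$. Among all couplings of these laws, choose one that maximizes $H\big((A\cup B)_I\mid B\big)$. A maximizer exists by compactness. Put $S=(A\cup B)_I$.

**Step 1: resample $B$.** Given $S$, draw $B'$ from the conditional law of $B$ given $S$, conditionally independently of $A$. Then $(B',S)$ has the same law as $(B,S)$. Put $U=A\cup B'$. We have $A_I\subseteq U_I\subseteq S$, and by cancellativity $(A,U)$ determines $B'$. Therefore
$$H(B|S)=H(B'|S,A)=H(U|S,A)\le\mathbb E|S|-\mathbb E|A_I|+H(U_J|A).$$
Since $H(B)=H(S)-H(S|B)+H(B|S)$, we obtain
$$H(B)\le H(S)-H(S|B)+\mathbb E|S|-\mathbb E|A_I|+H(U_J|A).\tag{6}$$

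**Step 2: resample $A$.** Form $T\subseteq J$ by adding to $U_J$ each other element of $J$ independently with probability $2t-1$. Given $T$, draw $A'$ from the conditional law of $A$ given $T$, conditionally independently of $B'$. Put $U'=A'\cup B'$. Then $B'_J\subseteq U'_J\subseteq T$, and $(B',U')$ determines $A'$. Therefore
$$H(A|T)=H(A'|T,B')=H(U'|T,B')\le\mathbb E|T|-\mathbb E|B_J|+H(U'_I|B').$$
The pair $(A',B')$ is another coupling of the original two laws. By maximality, $H(U'_I|B')\le H(S|B)$. Hence
$$H(A|T)\le\mathbb E|T|-\mathbb E|B_J|+H(S|B).\tag{7}$$

**Step 3: the information in $T$.** For $E\subseteq J$ define
$$\omega(E)=\frac{(2t)^{|E|}(1-t)^{|J|-|E|}}{(1+t)^{|J|}},\qquad\nu_a(E)=\mathbf 1[a_J\subseteq E]\;t^{|E|-|a_J|}(1-t)^{|J|-|E|}.$$
Both are probability distributions. Conditionally on $A=a$, apply Lemma 6 on the ground set $J\setminus a$, with $V=U_J\setminus a$. Averaging over $a$ gives
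$$\lambda\,\mathbb E\log\frac{P(T|A)}{\nu_A(T)}\le|J|-\mathbb E|A_J|-H(U_J|A).$$
Since $\lambda\log t=-1$, we also have
$$\lambda\log\frac{\nu_A(T)}{\omega(T)}=\lambda|J|\log(1+t)-\lambda|T|+|A_J|.$$
Now $H(A)-H(A|T)=\mathbb E\log\frac{P(T|A)}{P(T)}\le\mathbb E\log\frac{P(T|A)}{\omega(T)}$. It follows that
$$\lambda\big(H(A)-H(A|T)\big)\le|J|\big(1+\lambda\log(1+t)\big)-\lambda\mathbb E|T|-H(U_J|A).\tag{8}$$

**Step 4: add the estimates.** Add (6), (8) and $\lambda$ times (7). The terms $H(U_J|A)$ and $\mathbb E|T|$ cancel, leaving
$$\lambda H(A)+H(B)\le H(S)+\mathbb E|S|-\mathbb E|A_I|+(\lambda-1)H(S|B)+\sum_{j\in J}\ell_*(\alpha_j,\beta_j).$$
Let $S_i,B_i$ be the indicators of $i\in S$ and $i\in B$. Since $\lambda\ge1$, subadditivity bounds the terms before the sum over $J$ by
$$\sum_{i\in I}\big[H(S_i)+\mathbb ES_i-\alpha_i+(\lambda-1)H(S_i|B_i)\big].\tag{9}$$

Fix $i\in I$, and write $z=z_i$ and $v=\Pr(S_i=0)$. Gibbs' inequality, with the law on $\{0,1\}$ proportional to $(z^{\lambda-1},2)$, gives
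$$H(S_i)+\mathbb ES_i\le\log(2+z^{\lambda-1})-(\lambda-1)v\log z.$$
If $B_i=1$ then $S_i=1$. Given $B_i=0$, apply Gibbs' inequality with the law proportional to $(1,z)$. This gives
$$H(S_i|B_i)\le(1-\beta_i)\log(1+1/z)+v\log z.$$
The terms in $v$ cancel, so the $i$th summand of (9) is at most $\ell_z(\alpha_i,\beta_i)$. ∎

## 5. Proof of Theorem 3

In Sections 5.1 and 5.2 we assume $1\le\lambda\le3/2$. Write
$$M_0=(1+t)^\lambda(1+2^{-\lambda}),\qquad M=\max\{2^\lambda,M_0\}.$$

### 5.1 A one-variable inequality

**Lemma 7.** For $1\le z\le1/t$,
$$\Phi(z):=(1+tz)^\lambda\Big(1+\frac{2-z^\lambda}{(1+z)^\lambda}\Big)\le M.$$

*Proof.* The claim is equivalent to $N(z)\ge0$, where
$$N(z)=M\Big(\frac{1+z}{1+tz}\Big)^\lambda-(1+z)^\lambda+z^\lambda-2.$$
It holds at the endpoints, since $\Phi(1)=M_0$ and $\Phi(1/t)=2^\lambda$. So it suffices to show that $N$ is concave. Differentiation gives
$$\frac{N''(z)}{\lambda(1+z)^{\lambda-2}}=P_1-P_2,$$
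where
$$P_1=(\lambda-1)\big[(1+1/z)^{2-\lambda}-1\big],\qquad P_2=\frac{M\big[2t(1-t)(1+z)-(\lambda-1)(1-t)^2\big]}{(1+tz)^{\lambda+2}}.$$

To bound $P_1$, put $x=\lambda-1\in[0,\frac12]$. By convexity, $2^{1-x}\le2-(4-2\sqrt2)x$ on this interval. As $z\ge1$,
$$P_1\le x(2^{1-x}-1)\le x\big(1-(4-2\sqrt2)x\big)\le\frac{2+\sqrt2}{16}<0.214.$$

To bound $P_2$, note that $5/8<2^{-2/3}<0.63$, as one checks by cubing. Since $\frac12\le t\le2^{-2/3}$, we have $t(1-t)>0.233$. The function $\lambda(1-2^{-1/\lambda})$ is increasing, by concavity of $s\mapsto1-2^{-s}$. So $\lambda(1-t)\le\frac32\cdot\frac38=\frac9{16}$. Also $(\lambda-1)/\lambda^2\le2/9$ in our range. Hence
$$\frac{(\lambda-1)(1-t)^2}4\le\frac14\cdot\frac29\cdot\Big(\frac9{16}\Big)^2=\frac9{512}<0.018.$$
In particular the bracket in $P_2$ is positive. Using $M\ge2^\lambda$, $1+tz\le2$ and $1+z\ge2$, we get
$$P_2\ge t(1-t)-\frac{(\lambda-1)(1-t)^2}4>0.215.$$
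Thus $N''<0$. ∎

### 5.2 The converse for $1\le\lambda\le3/2$

Put $\Psi(0,0)=0$, and at all other points put
$$\Psi=\min\Big\{\ell_*,\ \min_{1\le z\le1/t}\ell_z\Big\}.$$
This is a marginal bound. Indeed, restrict the two families to the supports of $A$ and $B$. Coordinates with $\alpha_i=\beta_i=0$ then lie in no set and can be deleted. Apply Proposition 5 to the remaining coordinates, choosing the minimizing function in each.

We write a weight as the pair (value at the detecting symbol, value at the blind symbol). Since $\Psi(0,0)=0$, the pair $f=g=(1,0)$ is admissible. Its value is
$$V_0(\alpha,\beta)=(1-\alpha)^\lambda(1-\beta).$$
Whenever $\Psi\le c-c_1\alpha-c_2\beta$, the pair $f=(1,2^{c_1/\lambda})$, $g=2^{-c}(1,2^{c_2})$ satisfies (3). This applies to $\ell_*$ and to $\ell_z$ for $1\le z\le1/t$, all of which are positive at the origin. The resulting values are
$$V_*(\alpha,\beta)=\frac{1-\beta+2^\lambda\beta}{2(1+t)^\lambda},$$
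$$V_z(\alpha,\beta)=\frac{(1-\alpha+\alpha/t)^\lambda\Big(\beta+(1-\beta)\big(\frac z{1+z}\big)^{\lambda-1}\Big)}{2+z^{\lambda-1}}.$$
In each variable, $V_0$ is nonincreasing, while $V_*$ and $V_z$ are nondecreasing. We show that at every $(\alpha,\beta)\in[0,1]^2$, one of these values is at least $1/M$.

**Case 1: $\alpha\le t/(1+t)$.** Put $\beta_*=1/(1+2^\lambda)$. If $\beta\le\beta_*$, then
$$V_0(\alpha,\beta)\ge(1+t)^{-\lambda}(1-\beta_*)=1/M_0.$$
If $\beta\ge\beta_*$, then $V_*(\alpha,\beta)\ge V_*(\alpha,\beta_*)=1/M_0$.

**Case 2: $t/(1+t)\le\alpha\le1/2$.** Write $\alpha/(1-\alpha)=tz$, so that $1\le z\le1/t$. Define $\beta_z\in[0,1)$ by
$$\frac{\beta_z}{1-\beta_z}=\frac{2-z^\lambda}{(1+z)^\lambda}.$$
Then $V_0(\alpha,\beta_z)=1/\Phi(z)$, and
$$\frac{V_z(\alpha,\beta_z)}{V_0(\alpha,\beta_z)}=\frac{2-z^\lambda+(1+z)z^{\lambda-1}}{2+z^{\lambda-1}}=1.$$
By Lemma 7, this common value is at least $1/M$. Use $V_0$ if $\beta\le\beta_z$, and $V_z$ if $\beta\ge\beta_z$.

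**Case 3: $\alpha\ge1/2$.** In Case 2, the choice $z=1/t$ corresponds to $\alpha=1/2$ and $\beta_z=0$. So
$$V_{1/t}(\alpha,\beta)\ge V_{1/t}(\tfrac12,0)=2^{-\lambda}\ge1/M.$$

Therefore $L_\Psi\ge1/M$ everywhere, and Theorem 1(a) gives (4) for $1\le\lambda\le3/2$.

### 5.3 All other weights

We have $M_0(3/2)^2<1.63^3\cdot1.354^2<8$, so $M(3/2)=2^{3/2}$. For $\lambda\ge3/2$ it follows that
$$|\mathcal A|^\lambda|\mathcal B|=|\mathcal A|^{\lambda-3/2}\cdot|\mathcal A|^{3/2}|\mathcal B|\le2^{(\lambda-3/2)n}\,2^{3n/2}\le M(\lambda)^n.$$
For $\lambda<1$, exchange the users and use the identity $M(1/\lambda)^\lambda=M(\lambda)$. This proves (4) for all $\lambda>0$.

### 5.4 The region

Let $\mathcal K$ be the convex hull in Theorem 3. It is a compact convex subset of $[0,1]^2$ containing $(0,0)$, $(1,0)$ and $(0,1)$, so it is closed downwards. Lemma 4, the cancellative pair $(2^{[n]},\{\varnothing\})$ and its mirror image show that $\mathcal K\subseteq\mathcal C$.

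Maximizing separately in $\alpha$ and $\beta$ gives
$$\max_{\alpha,\beta}\big[\lambda(h(\alpha)-\beta)+h(\beta)-\alpha\big]=\log M_0(\lambda),\tag{10}$$
with unique maximizer $\alpha=1/(1+2^{1/\lambda})$, $\beta=1/(1+2^\lambda)$. If $M_0(\lambda)>\max\{2,2^\lambda\}$, both coordinates of the corresponding point (2) are positive, because each is at most 1. That point then lies in $\mathcal K$. Hence, for every $\lambda>0$,
$$\log M(\lambda)\le\max_{\mathcal K}(\lambda R_1+R_2)\le C(\lambda)\le\log M(\lambda).$$
So $C(\lambda)=\log M(\lambda)$ and $\mathcal K=\mathcal C$.

Finally, $h(\alpha)-\beta-1<0$ at every maximizer in (10), so $\log M_0(\lambda)-\lambda$ is strictly decreasing. It is positive at $\lambda=1$ and negative at $\lambda=3/2$. This gives the unique root $\lambda_*$ and, by symmetry, the description of the boundary in Section 1.3. ∎

## 6. Concluding remarks

Theorem 3 completes the determination of $\mathcal C$ for **every two-way channel with binary inputs**. On a binary alphabet each symbol is blind or detecting. Up to exchanging the users, there are four cases.

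1. No symbol is blind. Then $\mathcal C=[0,1]^2$.
2. Both of Bob's symbols are blind. Then $\mathcal C=\{0\}\times[0,1]$ if Alice has a detecting symbol, and $\mathcal C=\{(0,0)\}$ otherwise.
3. Bob has one blind symbol and Alice has none. Then $\mathcal C$ is the union of the rectangles $[0,1-\beta]\times[0,h(\beta)]$ over $0\le\beta\le\frac12$. Lemma 4 gives achievability, and $\Psi_\vartheta\le\lambda(1-\beta)+h(\beta)$ gives the converse.
4. Each user has exactly one blind symbol. Then the confusion graphs are those of the BMC, and Theorem 3 applies.

For larger alphabets the general problem contains the Shannon capacity of graphs and remains open. Our results concern non-adaptive codes only.
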